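\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\di}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\Ga}{\Gamma}
\newcommand{\te}{\theta}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\del}{\partial}
\newcommand{\gr}{\nabla}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
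\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\norm}[1]{\left\| #1\right\|}
\newcommand{\innp}[1]{\left\langle #1 \right\rangle}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\pr}[1]{\left( #1 \right)}

\begin{document}

\title{Sharp parabolic Alt-Caffarelli-Friedman formulas \\ for rough coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Alt-Caffarelli-Friedman-type monotonicity formulas for uniformly parabolic operators in divergence form. The coefficients have no special structure, may depend on time, and may differ between the two phases. For bounded measurable coefficients, the formula holds with a positive exponent that depends only on the dimension and the ellipticity. It holds with the classical exponent for one operator whose coefficients have Dini mean oscillation at the pole, and with the optimal anisotropic exponent for two operators that are Dini continuous at the pole. Each formula remains exactly monotone in the presence of a bounded right-hand side. As a consequence, the Caffarelli-Jerison-Kenig estimate holds under Dini mean oscillation at a single point. Examples show that neither the Dini condition nor regularity in time can be dropped. The main tool is a Poincar\'e inequality for the heat kernel measures of operators with measurable coefficients.
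\end{abstract}

\maketitle

\section{Introduction}
\label{S:intro}

In this paper, we study the Alt-Caffarelli-Friedman (ACF) monotonicity formula for non-negative functions $u_1, u_2$ that satisfy
\[
\di(A_i \gr u_i) + \del_t u_i \ge -M_i, \qquad u_1 u_2 \equiv 0 \qquad \text{in } \R^d \times (0,T).
\]
Here each $A_i = A_i(x,t)$ is symmetric and uniformly elliptic, and each $M_i \ge 0$ is a constant. With $\Ga_i$ denoting the fundamental solution of $\del_t - \di(A_i \gr)$ with pole at $(0,0)$, the energy of the $i$-th phase is
\[
E_i(t) = \int_0^t \int_{\R^d} \innp{A_i \gr u_i, \gr u_i} \Ga_i \, dx \, ds .
\]
We ask for which exponents $\be$, and under which assumptions on the coefficients, $t^{-\be} E_1(t) E_2(t)$ is monotone up to a bounded factor.

The elliptic formula was introduced in \cite{ACF} to prove Lipschitz regularity in two-phase free boundary problems. Caffarelli \cite{C} found its counterpart for the heat equation, where $\be = 2$, and Caffarelli and Kenig \cite{CK} treated variable coefficients under a Dini-type continuity assumption. For equations with a bounded right-hand side, Caffarelli, Jerison, and Kenig \cite{CJK} replaced monotonicity by a uniform bound. This bound was extended to the heat equation by Edquist and Petrosyan \cite{EP}, and to elliptic and parabolic operators with double Dini continuous coefficients by Matevosyan and Petrosyan \cite{MP}. For two different elliptic operators with constant coefficients, Soave and Terracini \cite{ST} proved a formula with a smaller exponent, and showed that the classical exponent can fail. More recently, Hosle \cite{Ho} obtained almost monotonicity in planar convex domains and on surfaces by adapting the functional to the Green's function.

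Our starting point is the ACF-type theorem of Davey and Smit Vega Garcia \cite[Theorem 6.4]{DSVG}, which is derived with the high-dimensional limiting technique of \cite{Dav18}. There, $M_i = 0$ and $A_i = H_i^{-1}(H_i^{-1})^T$, where $H_i$ is the Jacobian of a time-independent change of variables $h_i$. The hypotheses involve second derivatives of both $h_i$ and $u_i$. The functional is monotone after multiplication by a power $t^{\mu/2}$, where $\mu > 0$ unless the determinants of the $H_i$ are equal to a common constant. For uniformly elliptic coefficients, we remove the structural and smoothness assumptions and determine the correct power of $t$. In exchange, our weight is the true fundamental solution instead of the explicit one in \cite{DSVG}.

Our main result, Theorem \ref{T:ACF}, has three parts, which we first describe for $M_i = 0$. The first part needs no regularity at all: for any two measurable coefficient matrices, $t^{-\be_0} E_1 E_2$ is non-decreasing, where $\be_0 > 0$ depends only on the dimension and the ellipticity. The second part concerns $A_1 = A_2 = A$. If
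\[
\int_0^1 \fint_{Q_r} \Big| A - \fint_{Q_r} A \Big| \, \frac{dr}{r} < \infty, \qquad Q_r = B_r \times (0,r^2),
\]
then $e^{\Theta(t)} t^{-2} E_1 E_2$ is non-decreasing, where $\Theta$ depends only on $A$ and $\Theta(0+) = 0$. This is the Dini mean oscillation condition used by Dong and Kim \cite{DK}, but we impose it at only one point, so $A$ need not be continuous anywhere. The third part concerns two operators that are Dini continuous at the pole, with values $P_1$ and $P_2$ there. The same statement then holds with an exponent $\be(P_1,P_2)$ given by a Gaussian partition problem. This exponent is optimal, and it equals $2$ if and only if $P_1 = P_2$. It follows that the case $h_1 \ne h_2$ of \cite[Theorem 6.4]{DSVG} requires a correction; see Remark \ref{R:correction}.

When $M_i > 0$, all three statements remain true once $E_i$ is replaced by an explicit quantity comparable to $E_i + M_i^2 t^2$. Thus there is an exactly monotone functional behind the estimates of \cite{CJK} and \cite{EP}. We have not found this observation in the literature, even for the heat equation. In Theorem \ref{T:local}, we localize the argument and allow lower order terms. For symmetric coefficients, this weakens the double Dini hypothesis in the local estimate of \cite{MP} to Dini mean oscillation at one point.

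The Dini condition cannot be replaced by any weaker modulus of continuity when $d \ge 2$. Moreover, although gradient estimates for solutions require Dini mean oscillation only in $x$ \cite{DEK}, the ACF bound fails for certain coefficients that depend on $t$ alone. We do not determine the best value of $\be_0$, but the same example shows that it tends to zero as the ellipticity degenerates.

The proofs are directly parabolic. As in \cite{C}, monotonicity reduces to a lower bound for the sum of two Rayleigh quotients, in the spirit of Friedland and Hayman \cite{FH}. Here the quotients are taken with respect to the measures $\Ga_i(x,t)\,dx$. For measurable coefficients, the upper and lower Gaussian bounds for $\Ga_i$ have different rates, so these measures are in general not comparable to any Gaussian. We show that they nevertheless satisfy a Poincar\'e inequality with compact embedding. We then measure their distance from a Gaussian by relative entropy, and prove that the Gaussian Friedland-Hayman inequality is stable with an error that is linear in the oscillation of the coefficients.

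Sections \ref{S:kernel} and \ref{S:Gauss} develop the framework: the first contains the Poincar\'e inequality, and the second compares heat kernel measures with Gaussians. Section \ref{S:FH} contains the eigenvalue inequalities. The monotonicity formula is proved in Section \ref{S:ACF} and localized in Section \ref{S:local}. The examples appear in Section \ref{S:examples}, and three computations are deferred to Appendix \ref{AppA}.

\section{Heat kernel measures}
\label{S:kernel}

Fix $d \ge 1$ and $\La \ge 1$, and let $\cM$ be the set of symmetric $d \times d$ matrices with eigenvalues in $[\La^{-1}, \La]$. A \emph{coefficient matrix} is a measurable map $A : \R^d \times (0,\infty) \to \cM$. We write $\cL_A u = \di(A \gr u) + \del_t u$, and all differential inequalities are meant in the sense of distributions. Unless stated otherwise, $c$ and $C$ are positive constants that depend only on $d$ and $\La$.

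\begin{prop}[\cite{Ar}; see also \cite{FS}]
For every coefficient matrix $A$, the equation $\del_t \Ga = \di(A \gr \Ga)$ has a continuous weak fundamental solution $\Ga(x,t;y,s)$, $0 \le s < t$. It has integral one in $x$ and satisfies the Chapman-Kolmogorov identity, and there is $N = N(d,\La) \ge 1$ so that
\begin{equation}
\label{Aronson}
\frac{1}{N(t-s)^{d/2}} \, e^{-\frac{N|x-y|^2}{t-s}} \le \Ga(x,t;y,s) \le \frac{N}{(t-s)^{d/2}} \, e^{-\frac{|x-y|^2}{N(t-s)}} .
\end{equation}
\end{prop}

We call $\Ga(x,t) = \Ga(x,t;0,0)$ the \emph{kernel} of $A$, and we set $d\mu_t = \Ga(x,t)\,dx$. For a measure $\mu$ with a positive continuous density, $W^{1,2}(\mu)$ is the space of $f \in W^{1,2}_{loc}(\R^d)$ with $f, \gr f \in L^2(\mu)$. Cutting off and mollifying shows that $C_0^\infty(\R^d)$ is dense in this space.

\begin{lem}[Poincar\'e inequality and uniform tails]
\label{L:Poincare}
For every $t > 0$ and $f \in W^{1,2}(\mu_t)$,
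\begin{equation}
\label{Poincare}
\int \Big| f - \fint_{B_{\sqrt t}} f \Big|^2 d\mu_t \le C t \int |\gr f|^2 d\mu_t .
\end{equation}
Moreover, for every $\eta > 0$ there is $R = R(d,\La,\eta)$, independent of $t$ and $f$, so that
\begin{equation}
\label{tail}
\int_{|x| > R \sqrt t} f^2 d\mu_t \le \eta \int \pr{f^2 + t |\gr f|^2} d\mu_t .
\end{equation}
\end{lem}

\begin{proof}
By scaling and density, we may assume that $t = 1$ and $f \in C_0^\infty(\R^d)$. Set $r_k = (1 - \frac{1}{16N^2})^{k/2}$ and $s_k = 1 - r_k^2$ for $k \ge 0$. Let $X_k$ and $X$ be the positions at times $s_k$ and $1$ of the Markov process with transition density $\Ga$ that starts from $X_0 = 0$. Each time step is a small fraction of the remaining time, and this compensates for the different rates in \eqref{Aronson}. Indeed, $s_{k+1} - s_k = r_k^2/(16N^2)$ and $1 - s_k = r_k^2$, so
\begin{equation}
\label{steps}
\E\Big[ e^{12 N |X_{k+1} - y|^2/r_k^2} \,\Big|\, X_k = y \Big] \le C,
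\qquad
r_k^{-d} e^{-N|z-y|^2/r_k^2} \le N \Ga(z,1;y,s_k).
\end{equation}

Let $f_k(x)$ be the average of $f$ over $B_{r_k}(x)$. Given $x$ and $y$, both $B_{r_k}(y)$ and $B_{r_{k+1}}(x)$ lie in $B_\rho(y)$, where $\rho = r_k + |x-y|$. The Poincar\'e inequality on that ball gives
\[
|f_{k+1}(x) - f_k(y)|^2 \le C \rho^2 r_k^{-d} \int_{B_\rho(y)} |\gr f|^2
\le C r_k^2 \, e^{3N|x-y|^2/r_k^2} \int |\gr f(z)|^2 \, \Ga(z,1;y,s_k) \, dz .
\]
In the last step we used \eqref{steps} and that $|z-y|^2 \le 2r_k^2 + 2|x-y|^2$ on $B_\rho(y)$. Now take $(x,y) = (X_{k+1},X_k)$. By \eqref{steps} and the Chapman-Kolmogorov identity,
\[
\E |f_{k+1}(X_{k+1}) - f_k(X_k)|^2 \le C r_k^2 \int |\gr f|^2 d\mu_1 .
\]
Since $f$ is Lipschitz and $\E|X - X_k|^2 \le C r_k^2$, we have $f_k(X_k) \to f(X)$ in $L^2$. Summing a geometric series shows that
\begin{equation}
\label{telescope}
\E|f(X) - f_k(X_k)|^2 \le C r_k^2 \int |\gr f|^2 d\mu_1 \qquad \text{for all } k \ge 0 .
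\end{equation}
The case $k = 0$ is \eqref{Poincare}.

We turn to \eqref{tail}. Let $\ell \ge 1$. If $|y - z| \ge 2\ell$, then every point of $B_\ell(z)$ is at distance at least $|y-z|/2$ from $y$, so \eqref{steps} gives
\[
\Prob\pr{X_{j+1} \in B_\ell(z) \mid X_j = y} \le C e^{-3N|y-z|^2/r_j^2} \le C e^{-\ell^2} \Ga(z,1;y,s_j).
\]
Hence $\Prob(X_{j+1} \in B_\ell(z)) \le \Prob(X_j \in B_{2\ell}(z)) + C e^{-\ell^2} \Ga(z,1)$. For $|z| \ge 2^k$, we start from $\ell = 2^{-k}|z|$ and iterate $k$ times. Since $X_0 \notin B_{|z|}(z)$, we get
\[
\Prob(X_k \in B_1(z)) \le C k \, e^{-4^{-k}|z|^2} \, \Ga(z,1).
\]
By Jensen's inequality and Fubini's theorem, it follows that for $R' \ge 2^k$,
\[
\E\big[f_k(X_k)^2 ;\, |X_k| > R'+1\big] \le C k \, r_k^{-d} e^{-4^{-k} R'^2} \int f^2 d\mu_1 .
\]
On the other hand, the lower bound in \eqref{Aronson} shows that $f_k(y)^2 \le C_{k,R'} \int f^2 d\mu_1$ for $|y| \le R'+1$. Combining these two estimates with \eqref{telescope},
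\[
\int_{|x|>R} f^2 d\mu_1 \le C r_k^2 \int |\gr f|^2 d\mu_1 + \pr{C k \, r_k^{-d} e^{-4^{-k}R'^2} + C_{k,R'} \, \mu_1(\set{|x| > R})} \int f^2 d\mu_1 .
\]
Choosing $k$, then $R'$, then $R$ large proves \eqref{tail}.
\end{proof}

\section{Comparison with Gaussian measures}
\label{S:Gauss}

Let $A$ be a coefficient matrix and let $P : (0,\infty) \to \cM$ be measurable. Set $S(t) = \fint_0^t P$, and let $K(\cdot,t)$ be the centered Gaussian density with covariance $2tS(t)$. Then $\del_t K = \di(P \gr K)$ and $|\gr \log K| \le C|x|/t$. By \eqref{Aronson}, the function $V = \log(\Ga/K)$ satisfies $|V| \le C(1 + |x|^2/t)$. We measure the distance from $\Ga$ to $K$ by
\[
\cS(t) = \int V d\mu_t, \qquad \cI(t) = t \int |\gr V|^2 d\mu_t, \qquad \cT(t) = \int \Big(1 + \frac{|x|^2}{t}\Big) |\Ga - K| \, dx,
\]
and the distance from $A$ to $P$ by
\[
\eps_p(t) = \int |A(x,t) - P(t)|^p \Big(1 + \frac{|x|^2}{t}\Big)^2 d\mu_t, \qquad p = 1,2 .
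\]
Note that $0 \le \cS \le C$ and $\eps_2 \le C \eps_1 \le C$. The Gaussian logarithmic Sobolev inequality \cite{Gr} gives $\cS \le \La \cI$.

The next lemma is a standard entropy dissipation estimate; compare \cite{BRS}. A proof for measurable coefficients is given in Appendix \ref{AppA}.

\begin{lem}[Entropy inequality]
\label{L:entropy}
For $0 < t_1 < t_2$,
\[
\cS(t_2) + \frac{1}{2\La} \int_{t_1}^{t_2} \cI \, \frac{dt}{t} \le \cS(t_1) + C \int_{t_1}^{t_2} \eps_2 \, \frac{dt}{t} .
\]
\end{lem}

Taking $P \equiv I$, we see in particular that
\begin{equation}
\label{Fisher}
\int_{\tau/4}^{\tau} \int \frac{|\gr \Ga|^2}{\Ga} \, dx \, dt \le C \qquad \text{for all } \tau > 0 .
\end{equation}

From now on, $\al = 1/(4\La^2)$. For $F \ge 0$, write $\norm{F}_w = \int_0^\infty F w \, dt/t$, where $w(t) = \min\{t, 1/t\}^\al$.

\begin{lem}[Weighted bounds]
\label{L:weighted}
We have $\norm{\cI}_w \le C \norm{\eps_2}_w$ and $\norm{\cT}_w \le C \norm{\eps_1}_w$.
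\end{lem}

\begin{proof}
Lemma \ref{L:entropy} says that $d\cS \le (C\eps_2 - \cI/2\La)\,dt/t$ as measures. Multiply by $w$, integrate by parts over $(t_1,t_2)$, and use $|w'| = \al w/t$ to get
\[
\frac{1}{2\La} \int_{t_1}^{t_2} \cI w \, \frac{dt}{t} \le C\norm{\eps_2}_w + C w(t_1) + \al \int_{t_1}^{t_2} \cS w \, \frac{dt}{t}.
\]
Since $\al \cS \le \cI/(4\La)$, the last term can be absorbed. Letting $t_1 \to 0$ and $t_2 \to \infty$ gives the first bound.

For the second bound, fix $t$ and $\phi \in C_0^\infty(\R^d)$ with $|\phi| \le 1 + |x|^2/t$. For $s < t$, let $\phi_s$ be the convolution of $\phi$ with the centered Gaussian of covariance $2\int_s^t P$. Then $\del_s \phi_s + \di(P \gr \phi_s) = 0$ and $|\gr \phi_s| \le C(t-s)^{-1/2}(1 + |x|^2/s)$. By \eqref{Fisher}, we may test the equation for $\Ga$ with $\phi_s$. Since $\int \phi_s \, d\mu_s \to \int \phi K(\cdot,t)$ as $s \to 0$,
\[
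\int \phi \, (\Ga - K)(x,t) \, dx = -\int_0^t \int \innp{(A - P)\gr \Ga, \gr \phi_s} dx \, ds .
\]
Now $|\gr \Ga| \le (|\gr V| + C|x|/s)\Ga$ at time $s$. By Cauchy-Schwarz, taking the supremum over $\phi$ gives
\[
\cT(t) \le C \int_0^t (t-s)^{-1/2} s^{-1/2} \big(\eps_1(s) + \cI(s)\big) \, ds .
\]
Finally, $w(t) \le (t/s)^{1/4} w(s)$ for $t > s$, so $\int_s^\infty (t-s)^{-1/2} w(t) \, dt/t \le C s^{-1/2} w(s)$. Therefore $\norm{\cT}_w \le C\norm{\eps_1 + \cI}_w \le C \norm{\eps_1}_w$.
\end{proof}

We use two choices of $P$. The first is $P(t) = \fint_{Q_{\sqrt t}} A$, with the mean oscillation
\[
\om(r) = \fint_{Q_r} \Big| A - \fint_{Q_r} A \Big| .
\]
The second is a constant $P \in \cM$, with
\[
\si(r) = \norm{A - P}_{L^\infty(Q_r)}, \qquad \si^*(t) = \sup_{R \ge \sqrt t} \, t R^{-2} \si(R).
\]
In this case $|A - P| \le C \si^*(t)(1 + |x|^2/t)$ almost everywhere. For a bounded function $\varpi \ge 0$, set
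\[
\widehat \varpi(r) = \int_0^\infty \min\set{\frac sr, \frac rs}^\al \varpi(s) \, \frac{ds}{s} .
\]
We say that $\varpi$ is \emph{Dini} if $\int_0^1 \varpi(r)\,dr/r < \infty$. In that case, $\sum_{j \le 0} \widehat\varpi(2^j) < \infty$. The following consequence of Lemma \ref{L:weighted} is proved in Appendix \ref{AppA}.

\begin{lem}[Dyadic bounds]
\label{L:dyadic}
For every $r > 0$, the first and second choices of $P$ satisfy, respectively,
\[
\int_{r^2/4}^{r^2} \big(\eps_1 + |P - S| + \cI + \cT\big) \frac{dt}{t} \le C \, \widehat\om(r)
\qquad \text{and} \qquad
\int_{r^2/4}^{r^2} \big(\si^* + \cI^{1/2}\big) \frac{dt}{t} \le C \, \widehat\si(r).
\]
\end{lem}

At a fixed time, it is convenient to turn $K$ into the standard Gaussian measure $\ga$.

\begin{defn}[Normalized pairs]
Given $A$, $P$, and $t$, change variables by $x = \sqrt{2t} \, S(t)^{1/2} y$. Let $\nu = e^V \ga$ be the image of $\mu_t$, and let $a(y) = S(t)^{-1/2} A(x,t) S(t)^{-1/2}$. We call $(a,\nu)$ a \emph{normalized pair}, and we write $q(f,g) = \int \innp{a \gr f, \gr g} d\nu$ and $q(f) = q(f,f)$.
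\end{defn}

The eigenvalues of $a$ lie in $[\La^{-2},\La^2]$, the density of $\nu$ lies between $c e^{-C|y|^2}$ and $C e^{-c|y|^2}$, and \eqref{tail} holds for $\nu$ with $t = 1$ and uniform constants. By Rellich's theorem, $W^{1,2}(\nu)$ therefore embeds compactly in $L^2(\nu)$. Combining \eqref{tail} with the usual interpolation inequality on a ball also gives, for each $\eta > 0$,
\begin{equation}
\label{interp}
\norm{f}_{L^2(\nu)} \le \eta \norm{\gr f}_{L^2(\nu)} + C(d,\La,\eta) \norm{f}_{L^1(\nu)} .
\end{equation}

\section{Friedland-Hayman inequalities}
\label{S:FH}

For non-zero $f \in W^{1,2}(\mu_t)$, define
\[
\la_A(f,t) = \frac{2t \int \innp{A(x,t) \gr f, \gr f} d\mu_t}{\int f^2 d\mu_t}.
\]
In normalized variables, this is $q(f)/\norm{f}^2_{L^2(\nu)}$. Throughout this section, $A_1, A_2$ are coefficient matrices with measures $\mu_t^1, \mu_t^2$, the functions $f_i \in W^{1,2}(\mu_t^i)$ are non-zero with $f_1 f_2 = 0$ a.e., and $\la_i = \la_{A_i}(f_i,t)$. All estimates hold for $t$ outside a null set that depends only on the coefficients.

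\begin{lem}[Measurable coefficients]
\label{L:FHrough}
There is $\be_0 = \be_0(d,\La) \in (0,1]$ so that $\la_1 \le 8$ implies $\la_2 \ge \be_0$. In particular, $\la_1 + \la_2 \ge \be_0$.
\end{lem}

\begin{proof}
We may assume that $t = 1$ and $\int f_1^2 d\mu_1^1 = 1$. By \eqref{tail}, there is $R \le C$ with $\int_{B_R} f_1^2 d\mu^1_1 \ge \frac12$. By \eqref{Aronson}, $\norm{f_1}_{L^2(B_R)} \ge c$ and $\norm{f_1}_{W^{1,2}(B_R)} \le C$. The Sobolev and H\"older inequalities then give $|\{f_1 \ne 0\} \cap B_R| \ge c$, so $\mu_1^2(\{f_2 = 0\}) \ge c$. Restricting the left side of \eqref{Poincare} to this set shows that $(\fint_{B_1} f_2)^2 \le C \int |\gr f_2|^2 d\mu_1^2$. A second application of \eqref{Poincare} gives $\la_2 \ge c$.
\end{proof}

The Gaussian inequality below is due to Beckner, Kenig, and Pipher; see \cite{CK} and \cite[Chapter 12]{CS}. We need its case of equality, so we include a short proof that avoids symmetrization.

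\begin{prop}[Gaussian inequality]
\label{P:BKP}
If $f \in W^{1,2}(\ga)$ and $\norm{f^+}_{L^2(\ga)} = \norm{f^-}_{L^2(\ga)} = 1$, then $\int |\gr f|^2 d\ga \ge 2$. Equality holds if and only if $f = \sqrt2 \, e \cdot y$ for a unit vector $e$.
\end{prop}

\begin{proof}
Write $f = m + l \, e \cdot y + g$, where $l \ge 0$, $|e| = 1$, and $g$ is orthogonal to affine functions. The Hermite expansion gives $\norm{\gr g}^2 \ge 2\norm{g}^2$, with equality only if $g$ is a polynomial of degree at most two. As $\norm{g}^2 = 2 - m^2 - l^2$, we have $\norm{\gr f}^2 \ge 4 - (2m^2 + l^2)$.

Let $\phi = 2m + l \, e \cdot y$. The function $p(s) = \int ((y_1 + s)^+)^2 d\ga$ is log-concave by Pr\'ekopa's theorem \cite{Pr}, so $p(s)p(-s) \le p(0)^2 = \frac14$. This shows that $2\norm{\phi^+}\norm{\phi^-} \le l^2$. Since $\norm{\phi^+}^2 + \norm{\phi^-}^2 = 4m^2 + l^2$,
\[
2m^2 + l^2 = \int f \phi \, d\ga \le \int (f^+\phi^+ + f^-\phi^-) \, d\ga \le \norm{\phi^+} + \norm{\phi^-} \le \sqrt{2(2m^2 + l^2)} .
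\]
Hence $2m^2 + l^2 \le 2$, which proves the inequality. If equality holds, then $f$ is a polynomial, $2m^2 + l^2 = 2$, and $f$ agrees with a multiple of $\phi$ on an open set. Thus $g = 0$ and $m^2 + l^2 = 2$, which forces $m = 0$. The converse is immediate.
\end{proof}

We now show that this inequality is stable, with an error that is linear in the $L^1$-size of the perturbation.

\begin{prop}[One operator]
\label{P:FHone}
If $A_1 = A_2$, then for any choice of $P$,
\[
\la_1 + \la_2 \ge 2 - C\big(\eps_1 + |P - S| + \cI + \cT\big)(t).
\]
\end{prop}

\begin{proof}
For a normalized pair, set
\[
\de = \int |a - I| \, d\nu + \int |\gr V|^2 d\nu + \int (1 + |y|^2) \, d|\nu - \ga| ,
\]
so that $\de \le C(\eps_1 + |P-S| + \cI + \cT)$. By considering $|f_1|/\norm{f_1} - |f_2|/\norm{f_2}$, it suffices to prove that $q(f) \ge 2 - C\de$ whenever $\norm{f^\pm}_{L^2(\nu)} = 1$. If this fails, there are normalized pairs $(a_k,\nu_k)$ and functions $f_k$ with $\|f_k^\pm\|_{L^2(\nu_k)} = 1$ and
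\begin{equation}
\label{contra}
q_k(f_k) < 2 - k\de_k .
\end{equation}
In particular, $\de_k \to 0$. After passing to a subsequence, $a_k \to I$ and $V_k \to 0$ a.e., with uniform bounds on compact sets.

Suppose that the norms $\norm{h_k}_{W^{1,2}(\nu_k)}$ are bounded. Then a subsequence of $h_k$ converges to some $h$, strongly in $L^2_{loc}$ and weakly in $W^{1,2}_{loc}$, and $\int |\gr h|^2 d\ga \le \liminf q_k(h_k)$. By \eqref{tail}, the norms $\|h_k^\pm\|_{L^2(\nu_k)}$ and the inner products of $h_k$ with affine functions converge to their Gaussian counterparts for $h$.

Applying this to $f_k$ and using Proposition \ref{P:BKP}, we may assume that $f_k \to \sqrt2 \, e \cdot y$. Write $f_k = m_k + \ell_k + g_k$, where $m_k \in \R$, $\ell_k = v_k \cdot y$, and $g_k$ is orthogonal to affine functions in $L^2(\nu_k)$. Then $m_k \to 0$, $v_k \to \sqrt2 \, e$, and $\norm{g_k}_{L^2(\nu_k)} \to 0$. Moreover, for large $k$,
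\begin{equation}
\label{gap}
q_k(g_k) \ge 1.9 \norm{g_k}_{L^2(\nu_k)}^2 .
\end{equation}
Otherwise, a limit of $g_k/\norm{g_k}$ would be orthogonal to affine functions in $L^2(\ga)$ and have Rayleigh quotient less than $2$. We now drop the index $k$ and take all norms in $L^2(\nu)$.

The definition of $\de$ gives $q(\ell) = |v|^2 + O(\de)$ and $\norm{m + \ell}^2 = m^2 + |v|^2 + O(\de)$. Integrating by parts and using that $g$ is orthogonal to $\ell$,
\[
q(\ell,g) = \int \innp{(a - I)v, \gr g} d\nu - \int g \, v \cdot \gr V \, d\nu .
\]
By Cauchy-Schwarz and \eqref{gap}, $2|q(\ell,g)| \le C\sqrt{\de \, q(g)} \le 0.1 \, q(g) + C\de$. Since $\norm{m+\ell}^2 + \norm{g}^2 = 2$, we obtain
\begin{equation}
\label{expansion}
q(f) - 2 \ge 0.9 \, q(g) - \norm{g}^2 - m^2 - C\de \ge 0.7 \norm{g}^2 - m^2 - C\de .
\end{equation}

To bound $m$, we use that $\int |f| f \, d\nu = 0$ and $\int |\ell| \ell \, d\nu = O(\de)$. Taylor's theorem gives $\big| |f|f - |\ell|\ell - 2|\ell|(f - \ell) \big| \le (f-\ell)^2$, so
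\[
2|m| \int |\ell| \, d\nu \le 2 \, \mathrm{Var}_\nu(|\ell|)^{1/2} \norm{g} + m^2 + \norm{g}^2 + C\de ,
\]
where we have used $\int g \, d\nu = 0$. As $k \to \infty$, we have $(\int |\ell| \, d\nu)^2 \to 4/\pi$ and $\mathrm{Var}_\nu(|\ell|) \to 2 - 4/\pi$. The ratio of the second limit to the first is $\frac\pi2 - 1 < 0.6$. Since $m$ and $\norm{g}$ tend to zero, it follows that $m^2 \le 0.6\norm{g}^2 + C\de^2$ for large $k$. Then \eqref{expansion} gives $q(f) \ge 2 - C\de$, which contradicts \eqref{contra}.
\end{proof}

For constant matrices $P_1, P_2 \in \cM$, define
\[
\be(P_1,P_2) = \inf\set{\la_{P_1}(f_1,t) + \la_{P_2}(f_2,t) \ : \ f_1, f_2 \not\equiv 0, \ f_1 f_2 = 0}.
\]
By scaling, this does not depend on $t$.

\begin{lem}[The anisotropic exponent]
\label{L:beta}
We have $\be_0 \le \be(P_1,P_2) \le 2$, and $\be(P_1,P_2) = 2$ if and only if $P_1 = P_2$.
\end{lem}

\begin{proof}
The lower bound is Lemma \ref{L:FHrough}. Take $t = 1$, $f_1 = (e \cdot x - s)^+$, and $f_2 = (e \cdot x - s)^-$. With $\varsigma_i^2 = 2\innp{P_i e,e}$, the sum of the quotients is $\rho(s/\varsigma_1) + \rho(-s/\varsigma_2)$, where
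\[
\rho(s) = \frac{\ga(\{y_1 > s\})}{\int ((y_1 - s)^+)^2 d\ga}, \qquad \rho(0) = 1, \qquad \rho'(0) = \sqrt{2/\pi}.
\]
Taking $s = 0$ gives the upper bound. If $P_1 \ne P_2$, choose $e$ with $\varsigma_1 \ne \varsigma_2$. The sum then has non-zero derivative at $s = 0$, so $\be(P_1,P_2) < 2$. If $P_1 = P_2$, Proposition \ref{P:BKP} gives $\be(P_1,P_2) = 2$.
\end{proof}

\begin{prop}[Two operators]
\label{P:FHtwo}
Let $\si_i^*$ and $\cI_i$ be associated with $A_i$ and the constant matrix $P_i \in \cM$. Then
\[
\la_1 + \la_2 \ge \be(P_1,P_2) - C \sum_{i=1}^2 \big(\si_i^* + \cI_i^{1/2}\big)(t).
\]
\end{prop}

\begin{proof}
Let $\te$ be any number larger than the sum on the right. Since $\be(P_1,P_2) \le 2$, we may assume that $\te$ is small and that $\la_1, \la_2 \le 2$. It suffices to find, for each $i$, a function $g_i$ that vanishes where $f_i$ does and satisfies $\la_{P_i}(g_i,t) \le \la_i + C\te$.

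Fix $i$ and pass to the normalized pair $(a,\nu)$, so that $|a - I| \le C\te(1 + |y|^2)$ and $\norm{\gr V}_{L^2(\nu)} \le C\te$. Let $X$ be the closed subspace of $W^{1,2}(\nu)$ consisting of the functions that vanish a.e.\ on $\{f_i = 0\}$. By compactness, the Rayleigh quotient has a minimizer $f \ge 0$ on $X$ with $\int f^2 d\nu = 1$. With $\la = q(f) \le \la_i$, we have $q(f,\phi) = \la \int f\phi \, d\nu$ for all $\phi \in X$.

For $k > 0$, let $f_{(k)} = \min\{f,k\}$ and $h = f f_{(k)}$. Testing with $\phi = f f_{(k)}^2$ gives
\[
\int |\gr h|^2 d\nu \le 4\int f_{(k)}^2 |\gr f|^2 d\nu \le C \int h^2 d\nu .
\]
Since $\norm{h}_{L^1(\nu)} \le 1$, \eqref{interp} shows that $\norm{h}_{L^2(\nu)} \le C$. Letting $k \to \infty$,
\begin{equation}
\label{L4}
\int f^4 d\nu + \int f^2 |\gr f|^2 d\nu \le C .
\end{equation}
Next, test with $\phi = f \min\{1+|y|, k\}^2$ and let $k \to \infty$. By Cauchy-Schwarz and \eqref{L4},
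\[
\int (1+|y|)^2 |\gr f|^2 d\nu \le C\int (1+|y|)^2 f^2 d\nu \le C.
\]
Therefore $\int |\gr f|^2 d\nu \le \la + C\te$.

Finally, take $k = \te^{-1/2}$ and $g = f_{(k)} e^{V/2}$. By \eqref{L4}, $\int g^2 d\ga = \int f_{(k)}^2 d\nu \ge 1 - C\te$, and
\begin{align*}
\int |\gr g|^2 d\ga &= \int \big|\gr f_{(k)} + \tfrac12 f_{(k)} \gr V\big|^2 d\nu \\
&\le \int |\gr f|^2 d\nu + \norm{f \gr f}_{L^2(\nu)} \norm{\gr V}_{L^2(\nu)} + \frac{k^2}{4} \norm{\gr V}_{L^2(\nu)}^2 \le \la + C\te .
\end{align*}
Returning to the variable $x$ turns $g$ into the required function $g_i$.
\end{proof}

\section{Alt-Caffarelli-Friedman Monotonicity Formula}
\label{S:ACF}

We first describe the functions that we work with. Given a coefficient matrix $A$ and $u : \R^d \times (0,T) \to \R$, set
\[
\cH(t) = \int u(x,t)^2 d\mu_t, \qquad \cD(t) = \int \innp{A \gr u, \gr u} d\mu_t, \qquad E(t) = \int_0^t \cD(s) \, ds .
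\]
We say that $u \in \mathfrak{C}(A,T)$ if $u$ is non-negative and continuous, $\gr u \in L^2_{loc}$, and $\cH, \cD \in L^1_{loc}(0,T)$. No assumption is made on $\del_t u$ or on the behavior of $u$ at $t = 0$.

The following identity for subsolutions is proved in Appendix \ref{AppA}.

\begin{lem}[Testing with a kernel]
\label{L:test}
Let $u \ge 0$ be continuous in $\Omega \times (0,T)$ with $\gr u \in L^2_{loc}$ and $\cL_A u \ge -F$, where $F \in L^2_{loc}$. Let $G$ be the kernel of a coefficient matrix $A'$, let $0 \le \zeta \in C_0^\infty(\Omega)$, and let $\te \in C^2([0,\infty))$ be non-decreasing. Then for $0 < s < t < T$,
\[
\int \zeta \te(u) G \, dx \, \Big|_s^t \ge \int_s^t \int \Big[ \innp{A \gr u, \gr(\zeta \te'(u) G)} - \innp{A' \gr G, \gr(\zeta \te(u))} - F \zeta \te'(u) G \Big].
\]
\end{lem}

\begin{lem}[Energy inequality]
\label{L:energy}
If $u \in \mathfrak{C}(A,T)$ and $\cL_A u \ge -M$, then $\sqrt{\cH(t)} + Mt$ is finite and non-decreasing, and $2E(t) \le (\sqrt{\cH(t)} + Mt)^2$.
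\end{lem}

\begin{proof}
Apply Lemma \ref{L:test} with $G = \Ga$, with $\te_k(u) = 2k^2(\sqrt{1 + u^2/k^2} - 1)$, and with cutoffs $\zeta_R \uparrow 1$ that satisfy $|\gr \zeta_R| \le C/R$. The integrand on the right equals
\[
\zeta_R \, \te_k''(u) \innp{A \gr u, \gr u} \Ga - M \zeta_R \, \te_k'(u) \Ga + \innp{A \gr \zeta_R, \ \te_k'(u) \Ga \gr u - \te_k(u) \gr \Ga}.
\]
We have $\te_k \le 2ku$ and $\te_k' \le 2\min\{u,k\}$. Also, $|\gr u|\Ga$ and $u|\gr \Ga|$ are integrable on $\R^d \times (s,t)$, by Cauchy-Schwarz and \eqref{Fisher}. So the last term contributes nothing as $R \to \infty$. As $k \to \infty$, $\te_k \uparrow u^2$ and $\te_k'' \uparrow 2$. Hence
\begin{equation}
\label{energy}
\cH(s) + 2\int_s^t \cD \le \cH(t) + 2M \int_s^t \sqrt{\cH} =: Z(s).
\end{equation}
Since $\cH$ is finite a.e., it is finite everywhere. For fixed $t$, \eqref{energy} gives $-Z' \le 2M\sqrt Z$, so $\sqrt{Z(s)} \le \sqrt{\cH(t)} + M(t-s)$. Both claims now follow from \eqref{energy}.
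\end{proof}

The next lemma deals with the right-hand side. The alternative in its proof is a continuous version of the one behind the dyadic iteration in \cite{CJK}. From now on, $L = 8/\be_0$.

\begin{lem}[Monotone modification]
\label{L:ODE}
For $i = 1,2$, let $y_i : (0,T) \to [0,\infty)$ be non-decreasing and let $M_i \ge 0$. Let $b \le 2$ be locally integrable on $(0,T)$. Suppose that for a.e.\ $t$ at which $y_i(t) > 4M_i t$ for both $i$, there are $\la_1, \la_2 \ge 0$ so that
\[
t y_i' \ge \frac{\la_i}{2}(y_i - 2M_i t), \qquad \la_1 + \la_2 \ge b(t), \qquad \max_i \la_i \le 4 \ \Longrightarrow \ \min_i \la_i \ge \frac{\be_0}{2}.
\]
Set $z_i = \max\{y_i, 4M_i t\} + L M_i t$. Then for any $t_0 \in (0,T)$, the function $z_1 z_2 \exp\big(-\frac12 \int_{t_0}^t b(s) \frac{ds}{s}\big)$ is non-decreasing.
\end{lem}

\begin{proof}
Each $z_i$ is non-decreasing, so we may work on the interval where both are positive. The increment of a non-decreasing function is at least the integral of its derivative. It therefore suffices to show that the numbers $n_i = t z_i'/z_i \ge 0$ satisfy $n_1 + n_2 \ge b/2$ a.e.

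At a.e.\ point where $y_i \le 4M_i t$, we have $n_i = 1 \ge b/2$. So assume that $y_i > 4M_i t$ for both $i$. Then
\[
n_i \ge \frac{\frac{\la_i}{2}(y_i - 2M_i t) + L M_i t}{y_i + L M_i t}.
\]
If some $\la_i \ge 4$, this gives $n_i \ge 1$ again. Otherwise, $\la_1, \la_2 \ge \be_0/2$. Set $\vartheta = L/(L+2)$. For $0 \le \ell \le \vartheta$, we have $\ell(y_i - 2M_i t) + LM_i t \ge \ell(y_i + LM_i t)$, so $n_i \ge \min\{\la_i/2, \vartheta\}$. If $\la_i/2 \le \vartheta$ for both $i$, then $n_1 + n_2 \ge b/2$. If instead $\la_1/2 > \vartheta$, say, then $n_1 + n_2 \ge \vartheta + \min\{\be_0/4, \vartheta\} \ge 1$, because $1 - \vartheta \le 2/L = \be_0/4$ and $\vartheta \ge \frac12$.
\end{proof}

We can now state and prove the main result.

\begin{thm}
\label{T:ACF}
For each $i = 1,2$, let $A_i$ be a coefficient matrix, let $M_i \ge 0$, and let $u_i \in \mathfrak{C}(A_i,T)$ satisfy $\cL_{A_i} u_i \ge -M_i$. Assume that $u_1 u_2 \equiv 0$. For $t \in (0,T)$, define
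\[
\Psi(t) = \prod_{i=1}^2 \pr{\max\set{E_i(t)^{1/2}, \, 4M_i t} + L M_i t}^2 ,
\]
so that $\Psi = E_1 E_2$ when $M_1 = M_2 = 0$.
\begin{enumerate}
\item[(a)] The function $t^{-\be_0} \Psi(t)$ is non-decreasing, where $\be_0 = \be_0(d,\La) > 0$.
\item[(b)] Suppose that $A_1 = A_2 = A$ has mean oscillation $\om$. Then
\[
e^{\Theta(t)} \, t^{-2} \, \Psi(t) \quad \text{is non-decreasing,}
\]
where $\Theta$ is a continuous non-decreasing function that depends only on $A$ and satisfies $\Theta(r^2) - \Theta(r^2/4) \le C \, \widehat\om(r)$ for all $r > 0$.
\item[(c)] Let $P_1, P_2 \in \cM$ and $\si(r) = \sum_i \norm{A_i - P_i}_{L^\infty(Q_r)}$. Then
\[
e^{\Theta(t)} \, t^{-\be(P_1,P_2)} \, \Psi(t) \quad \text{is non-decreasing,}
\]
where $\Theta$ is a continuous non-decreasing function that depends only on the $A_i$ and $P_i$ and satisfies $\Theta(r^2) - \Theta(r^2/4) \le C \, \widehat\si(r)$ for all $r > 0$.
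\end{enumerate}
If $\om$ is Dini in (b), or $\si$ is Dini in (c), then $\Theta$ may be normalized so that $\Theta(0+) = 0$.
\end{thm}

\begin{proof}
In the three cases, let $\be$ be $\be_0$, $2$, and $\be(P_1,P_2)$, respectively. In case (a), let $\rho = 0$. In case (b), let $\rho(t)$ be the error term in Proposition \ref{P:FHone}, with $P(t) = \fint_{Q_{\sqrt t}} A$. In case (c), let $\rho(t)$ be the error term in Proposition \ref{P:FHtwo}. Set $\Theta(t) = \int_1^t \rho(s)\,ds/s$. Lemma \ref{L:dyadic} gives the bounds for $\Theta$. Under the Dini condition these bounds are summable as $r \to 0$, so $\Theta(0+)$ is finite and can be subtracted.

We apply Lemma \ref{L:ODE} with $y_i = E_i^{1/2}$ and $b = \be - \rho$. Suppose that $y_i(t) > 4M_i t$ for both $i$. By Lemma \ref{L:energy}, $\cH_i \ge 2(y_i - M_i t)^2 > 0$. Thus, for a.e.\ such $t$, the quotients $\la_i = \la_{A_i}(u_i(\cdot,t),t) = 2t\cD_i/\cH_i$ are defined, and
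\[
t y_i' = \frac{t \cD_i}{2y_i} = \frac{\la_i \cH_i}{4 y_i} \ge \frac{\la_i}{2} \, \frac{(y_i - M_i t)^2}{y_i} \ge \frac{\la_i}{2}(y_i - 2M_i t).
\]
The other two hypotheses of Lemma \ref{L:ODE} follow from Lemma \ref{L:FHrough} and Propositions \ref{P:FHone} and \ref{P:FHtwo}. Since $\Psi = (z_1 z_2)^2$, the theorem follows.
\end{proof}

\begin{rem}
If the coefficients are constant, then $\Theta \equiv 0$. In particular, (b) contains the formula of \cite{C}. Without any Dini condition, summing the bound in (b) gives
\begin{equation}
\label{nonDini}
\frac{\Psi(r^2)}{r^4} \le C \exp\pr{C \int_r^R \om(s) \frac{ds}{s}} \frac{\Psi(R^2)}{R^4} \qquad \text{for } 0 < r < R < \sqrt T .
\end{equation}
\end{rem}

\section{Caffarelli-Jerison-Kenig Estimates}
\label{S:local}

Applications to free boundary problems usually require a local bound, as in \cite{CJK}, \cite{EP}, and \cite{MP}. In this section we prove such a bound in each of our three settings. We use the following local maximum principle.

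\begin{prop}[\cite{Mo}, \cite{Tr}]
\label{P:Moser}
Let $r \le 1$, and let $u \ge 0$ be continuous in $Q_{2r}$ with $\gr u \in L^2_{loc}$ and $\cL_A u \ge -M - M_0(u + |\gr u|)$. Then $\sup_{Q_r} u \le C (\fint_{Q_{2r}} u^2)^{1/2} + CMr^2$, where $C = C(d,\La,M_0)$.
\end{prop}

Fix $\psi \in C_0^\infty(B_1)$ with $0 \le \psi \le 1$ and $\psi = 1$ on $B_{1/2}$.

\begin{thm}
\label{T:local}
For each $i = 1,2$, let $A_i$ be a coefficient matrix with kernel $\Ga_i$, and let $u_i \ge 0$ be continuous in $Q_2$ with $\gr u_i \in L^2_{loc}(Q_2)$ and
\[
\cL_{A_i} u_i \ge -M_i - M_0(u_i + |\gr u_i|) \quad \text{in } Q_2 .
\]
Assume that $u_1 u_2 \equiv 0$ and that $U_i = M_i + \norm{u_i}_{L^2(Q_2)}$ is finite. Let $\be$ be any of the following:
\begin{enumerate}
\item[(a)] $\be = \be_0$;
\item[(b)] $\be = 2$, provided that $\inf_{P \in \cM} \fint_{Q_r} (|A_1 - P| + |A_2 - P|)$ is Dini;
\item[(c)] $\be = \be(P_1,P_2)$, provided that $\sum_i \norm{A_i - P_i}_{L^\infty(Q_r)}$ is Dini.
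\end{enumerate}
Then for $0 < r \le \frac12$,
\[
\prod_{i=1}^2 \sup_{Q_r} u_i \le C U_1 U_2 \, r^\be,
\qquad
\prod_{i=1}^2 \int_0^{r^2} \int_{\R^d} |\gr(\psi u_i)|^2 \, \Ga_i \, dx \, dt \le C U_1^2 U_2^2 \, r^{2\be}.
\]
If $\fint_{Q_r} |A_i - P_i|$ is Dini for some $P_i \in \cM$, then $\Ga_i$ may be replaced by the Gaussian kernel of $P_i$. The constant $C$ depends only on $d$, $\La$, $M_0$, $\psi$, and the Dini integrals involved.
\end{thm}

\begin{proof}
We suppress the index $i$ when only one phase is involved, and we write $v = \psi u$ and $F = M + M_0(u + |\gr u|)$. By Proposition \ref{P:Moser}, $u \le CU$ in $Q_1$. Lemma \ref{L:test} with $\zeta = \psi^2$ and $\te(u) = u^2$ gives, for the kernel $G$ of any $A'$ and $0 < s < t < 1$,
\begin{equation}
\label{localEnergy}
\int v^2 G \, \Big|_s^t \ge 2\int_s^t \int \Big[ \innp{A \gr v, \gr v} G + v \innp{(A - A')\gr v, \gr G} - F \psi v G \Big] - C\int_s^t R_G ,
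\end{equation}
where $R_G(t) = U^2 \int_{B_1 \setminus B_{1/2}} (G + |\gr G|)\,dx$. By Cauchy-Schwarz on dyadic time intervals, \eqref{Aronson} and \eqref{Fisher} imply that $\int_0^t R_G \le C U^2 t^2$.

\emph{Step 1: weighted $L^2$ norms.}
In case (b), we use in this step the single matrix $A$ that equals $A_1$ on $\{u_1 > 0\}$ and $A_2$ elsewhere. (Such matrices also appear in \cite{AM}.) Since $\gr u_i = 0$ a.e.\ on $\{u_i = 0\}$, we have $\cL_A u_i = \cL_{A_i} u_i$ for both $i$. The mean oscillation of $A$ is at most twice the quantity in (b). In every case, the function $\rho$ from the proof of Theorem \ref{T:ACF} then satisfies $\int_0^1 \rho \, dt/t \le C$.

Let $\cH$ and $\cD$ be associated with $v$, and let $t \le \frac14$. By Young's inequality,
\[
2\int F \psi v \, \Ga \, dx \le 2M\sqrt{\cH} + 2\sqrt t \, \cD + C_1 t^{-1/2} \cH + C R_\Ga .
\]
Set $k(t) = e^{2C_1 \sqrt t}$ and $Y = k\cH + C_2\int_0^t R_\Ga$. Choose $C_2$ large, and then $M' = C_3 U$ with $C_3 \ge 1$ large. By \eqref{localEnergy} with $A' = A$,
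\[
dY \ge \big[2(1 - \sqrt t) \, k \cD - 2M' \sqrt Y\big] dt, \qquad 0 \le Y - k\cH \le (M't)^2 .
\]
As in the proof of Lemma \ref{L:energy}, $y = \sqrt Y + M't$ is non-decreasing. At a.e.\ point where $y > 4M't$, we have $\cH > 0$. With $\la = 2t\cD/\cH$ and $\tilde\la = (1 - \sqrt t)\la$,
\[
t y' \ge \frac{\tilde\la}{2} \, \frac{k\cH}{\sqrt Y} \ge \frac{\tilde\la}{2} \big(\sqrt Y - M't\big) = \frac{\tilde\la}{2}(y - 2M't).
\]
Since $\la/2 \le \tilde\la \le \la$, the results of Section \ref{S:FH} show that Lemma \ref{L:ODE} applies with $b = \be - \rho - 2\sqrt t$. As $y(\frac14) \le CU$, we conclude that
\begin{equation}
\label{yBound}
y_1(t) \, y_2(t) \le C U_1 U_2 \, t^{\be/2}.
\end{equation}
We extend $y$ as the constant $y(\frac14)$ for $t > \frac14$, so that \eqref{yBound} holds for all $t > 0$.

\emph{Step 2: suprema.}
Let $m(R)$ be the supremum of $v$ over $Q_R \cap \{t < 1\}$. For $R \le \frac14$, apply Proposition \ref{P:Moser} and split $Q_{2R}$ at time $\eta R^2$. Since $\Ga \ge c_\eta R^{-d}$ on the upper part,
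\[
m(R)^2 \le C\eta \, m(2R)^2 + C_\eta \, y(4R^2)^2 .
\]
For a fixed small $\eta$, this gives $m(R) \le \frac1{16} m(2R) + Cy(4R^2)$. The same inequality holds for $R > \frac14$, because $m \le CU$. Define
\[
\bar m(r) = \sup_{R \ge r} \, (r/R)^3 m(R), \qquad \bar y(r) = \sup_{R \ge r} \, (r/R)^3 y(4R^2).
\]
Then $\bar m \le \frac12 \bar m + C\bar y$, so $\bar m \le C \bar y$. Since each $y_i$ is non-decreasing and $\be < 3$, \eqref{yBound} gives $\bar y_1(r) \, \bar y_2(r) \le C U_1 U_2 \, r^\be$. This proves the first estimate.

\emph{Step 3: energies.}
For $t \le r^2$, we have $v(x,t) \le C\bar y(r)(1 + |x|/r)^3$, and also $Ur^2 \le C\bar y(r)$. Use these bounds and Young's inequality in \eqref{localEnergy} with $A = A_i$, and let $s \to 0$, to get
\[
\int_0^{r^2} \int |\gr v|^2 G \le C \bar y(r)^2 \pr{1 + \int_0^{r^2} \int |A_i - A'|^2 \Big(1 + \frac{|x|}{r}\Big)^6 \frac{|\gr G|^2}{G}}.
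\]
Taking $A' = A_i$ proves the second estimate. If $A' = P_i$, then the last integrand is at most $Ct^{-1}|A_i - P_i|(1 + |x|^2/t)^4 G$. By \eqref{annuli} below, its integral is bounded in terms of the Dini integral of $\fint_{Q_r}|A_i - P_i|$.
\end{proof}

For $|x| \le r$, \eqref{Aronson} gives $\int_0^{r^2} \Ga(x,t)\,dt \ge c|x|^{2-d}$. The elliptic estimate follows at once.

\begin{cor}
If the $A_i$ and $u_i$ in Theorem \ref{T:local} do not depend on $t$, then for $0 < r \le \frac12$,
\[
\int_{B_r} \frac{|\gr u_1|^2}{|x|^{d-2}} \, dx \int_{B_r} \frac{|\gr u_2|^2}{|x|^{d-2}} \, dx \le C U_1^2 U_2^2 \, r^{2\be}.
\]
In particular, this holds with $\be = 2$ if $A_1 = A_2$ has Dini mean oscillation at the origin.
\end{cor}

\section{Sharpness}
\label{S:examples}

In all of the examples, $M_1 = M_2 = 0$.

\begin{ex}[The exponent $\be(P_1,P_2)$ is optimal]
\label{E:exponent}
Let $A_i \equiv P_i$ and $\be' > \be(P_1,P_2)$. Choose compactly supported $f_1, f_2 \ge 0$ with $f_1 f_2 = 0$ and $\sum_i \la_{P_i}(f_i,1) < \be'$. Approximate $f_1 - f_2$ in $W^{1,2}$ by $\phi \in C_0^\infty(\R^d)$, and let $\pm\eta$ be small regular values of $\phi$. Then $(\pm\phi - \eta)^+$ approximate $f_1$ and $f_2$. So on the smooth disjoint sets $\Omega_1 = \{\phi > \eta\}$ and $\Omega_2 = \{\phi < -\eta\}$, the minima $\la_i$ of the quotients with Dirichlet conditions satisfy $\la_1 + \la_2 < \be'$. Non-negative minimizers $\varphi_i$ solve
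\[
\di(P_i \gr \varphi_i) - \tfrac12 x \cdot \gr \varphi_i + \tfrac12 \la_i \varphi_i = 0 \quad \text{in } \Omega_i .
\]
After extending $\varphi_i$ by zero, the functions $u_i = t^{\la_i/2}\varphi_i(x/\sqrt t)$ are subsolutions with disjoint supports. They satisfy $E_1 E_2 = c \, t^{\la_1 + \la_2}$ and $\prod_i \sup_{Q_r} u_i = c' r^{\la_1 + \la_2}$ with $c, c' > 0$. Hence Theorems \ref{T:ACF} and \ref{T:local} fail with the exponent $\be'$. In particular, the exponent $2$ in part (b) of these theorems is optimal.
\end{ex}

\begin{rem}
\label{R:correction}
The definition of $\Phi$ in \cite[Theorem 6.4]{DSVG} omits the factor $(4\pi s)^{-d/2}$, which is present in the limit computed in its proof. We read the theorem with this factor. Let $d \ge 2$, and take $h_i(x) = P_i^{-1/2}x$ with $P_1 \ne P_2$ and $\det P_i = 1$. Then $\mu = 0$, and the theorem would say that $t^{-2}E_1E_2$ is non-decreasing. By Lemma \ref{L:beta}, we can take $\la_1 + \la_2 < 2$ in Example \ref{E:exponent}. To meet the regularity hypotheses of \cite{DSVG}, replace $u_i$ by $\chi(t)u_i^p$, where $p > 1$, $p(\la_1 + \la_2) < 2$, and $\chi$ increases smoothly from $0$ near $t = 0$ to $1$ for $t \ge 1$. Then $t^{-2}E_1E_2$ is eventually positive and tends to zero as $t \to \infty$. The proof in \cite{DSVG} uses that the two lifted functions have disjoint supports, which is guaranteed when $h_1 = h_2$ but not in general.
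\end{rem}

The next example is of a classical radial type; compare \cite{JMV}.

\begin{ex}[The Dini condition is optimal]
Let $d \ge 2$, and let $\varpi : [0,\infty) \to [0,\frac12]$ be concave and non-decreasing with $\varpi(0) = 0$. With $r = |x|$ and $\te = x/r$, set
\[
A = I - \varpi(r)(I - \te \otimes \te), \qquad W = x_1 \exp\pr{\frac13 \int_r^1 \varpi(s)\frac{ds}{s}}.
\]
By concavity, $A$ has modulus of continuity $C\varpi$, and $r\varpi' \le \varpi$. With $p = 1 - \varpi/3$, we compute
\[
\di(A \gr W) = \frac{W}{r^2}\big[r p' + p(p + d - 2) - (d-1)(1 - \varpi)\big].
\]
The bracket is at least $\frac{2d-4}{3}\varpi \ge 0$. Since $|\gr W| \le Cr^{-1/6}$ near the origin, $u_1 = W^+$ and $u_2 = W^-$ are subsolutions in all of $\R^d$. Moreover, $|\gr W| \ge c\exp(\frac13\int_r^1 \varpi \, ds/s)$, so \eqref{Aronson} gives
\[
t^{-2} E_1(t) E_2(t) \ge c \exp\pr{\frac43 \int_{\sqrt t}^1 \varpi(s)\frac{ds}{s}}.
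\]
This is unbounded as $t \to 0$ whenever $\varpi$ is not Dini. It also shows that \eqref{nonDini} has the correct form, up to the value of $C$.
\end{ex}

\begin{ex}[Regularity in time is needed]
Let $d \ge 2$ and let $n$ be large. Define $A_{11}(t) = n$ on the intervals $(n^{2k}, n^{2k+1})$, $k \in \mathbb{Z}$, and $A_{11}(t) = 1$ otherwise. Let
\[
A(t) = \mathrm{diag}\big(A_{11}(t), A_{11}(nt), 1, \ldots, 1\big).
\]
The idea is to separate the two phases, at each time, in a direction in which the diffusion is slow.

We first build a subsolution in one space variable. Let $g(x,\tau) = e^{3x - 8\tau}\cos(x - 6\tau)$ for $|x - 6\tau| < \pi/2$, and $g = 0$ otherwise. Then $g_{xx} + g_\tau \ge 0$. Let $\chi$ be Lipschitz and non-decreasing, with $\chi = 0$ on $(0,1]$ and $\chi = 1$ on $[\frac32,\infty)$. With the absolute constant $C_0 = 2\max_{0 \le \tau \le 2} g$, set
\[
g_k(x,\tau) = C_0^k \, \chi(n^{2-2k}\tau) \, g(n^{-k}x, n^{-2k}\tau), \qquad \phi(x,\tau) = \max\set{g_k(x,\tau) : \tau \le 2n^{2k}}.
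\]
For $\frac32 n^{-2} \le \tau \le 2n^{-2}$, we have $g_{-1} \le \frac12$, and $g_{-1}$ is supported in $|x| \le 14/n$, where $g_0 \ge \frac12$. By scaling, each $g_{k-1}$ is therefore dominated by $g_k$ just before it leaves the maximum. So $\phi$ is a locally Lipschitz subsolution, and $\phi(nx,n^2\tau) = C_0\phi(x,\tau)$. For $\frac12 \le \tau \le 1$, $\phi = g$ is supported in $\{x > 0\}$.

Let $\tau_0 = \int_0^1 A_{11}$ and $\tau(t) = \tau_0^{-1}\int_0^t A_{11}$. Then $\tau(n^2t) = n^2\tau(t)$. The intervals $(n^{-2},n^{-1})$ and $(n^{-1},1)$ contribute equally to $\tau_0$, so $\tau(t) \in [\frac12,1]$ for $t \in [n^{-1},1]$. Hence $W(x,t) = \phi(x/\sqrt{\tau_0},\tau(t))$ satisfies $A_{11}W_{xx} + W_t \ge 0$ and is supported in $\{x > 0\}$ for $t \in [n^{2k-1},n^{2k}]$. Define
\[
u_1(x,t) = W(x_1,t) \, W(\sqrt n \, x_2, nt), \qquad u_2(x,t) = u_1(-x,t).
\]
Then $\cL_A u_i \ge 0$. At each time, $u_1$ is supported in $\{x_1 > 0\}$ or in $\{x_2 > 0\}$, so $u_1u_2 \equiv 0$. Since $u_i(nx,n^2t) = C_0^2u_i(x,t)$ and $A(n^2t) = A(t)$, along $t = n^{2k}$ the product $E_1E_2$ is a positive multiple of $t^\be$, where $\be = 4\log C_0/\log n$. For large $n$, $t^{-2}E_1E_2$ is thus unbounded as $t \to 0$, although $A$ does not depend on $x$. This also shows that the best exponent in Theorem \ref{T:ACF}(a) is $O(1/\log\La)$ as $\La \to \infty$.
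\end{ex}

\appendix

\section{Computational and Technical Proofs}
\label{AppA}

\begin{proof}[Proof of Lemma \ref{L:entropy}]
Let $\zeta \in C_0^\infty(\R^d)$ with $0 \le \zeta \le 1$, and write $\xi = \gr \log K$. Since $\Ga$ is a positive continuous weak solution, the chain rule gives
\[
\int \zeta^2 \Ga V \, \Big|_{t_1}^{t_2} = -\int_{t_1}^{t_2}\int \Big[\innp{A\gr\Ga, \gr\big(\zeta^2(V+1)\big)} + \zeta^2 e^V \di(P \gr K)\Big].
\]
Integrate the last term by parts and use $\gr \Ga = (\gr V + \xi)\Ga$. The right side becomes the integral of $\Ga$ times
\[
-\zeta^2\innp{A\gr V,\gr V} - \zeta^2\innp{(A-P)\xi,\gr V} - 2\zeta(V+1)\innp{A(\gr V + \xi),\gr\zeta} + 2\zeta\innp{P\xi,\gr\zeta}.
\]
By Young's inequality, this expression is at most
\[
-\frac{1}{2\La}\zeta^2|\gr V|^2 + C|A-P|^2|\xi|^2 + C\big(|\gr\zeta| + |\gr\zeta|^2\big)(1 + |V| + |\xi|)^2 .
\]
Recall that $|\xi| \le C|x|/t$ and $|V| \le C(1 + |x|^2/t)$. Let $\zeta \uparrow 1$ with $\norm{\gr\zeta}_{L^\infty} \to 0$. By \eqref{Aronson}, the last term disappears, and the lemma follows.
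\end{proof}

\begin{proof}[Proof of Lemma \ref{L:dyadic}]
By scaling, we may assume that $r = 1$. Let $J_j = (4^{j-1},4^j]$. Splitting $\R^d$ into $B_{2^j}$ and dyadic annuli, \eqref{Aronson} shows that for any kernel $\Ga$ and any $F \ge 0$,
\begin{equation}
\label{annuli}
\int_{J_j}\int F \Big(1 + \frac{|x|^2}{t}\Big)^4 \Ga \, dx \, \frac{dt}{t} \le C\sum_{k \ge j} 4^{j-k}\fint_{Q_{2^k}} F .
\end{equation}

Consider the first choice of $P$, and write $\om_k = \om(2^k)$. For $s \le s' \le 2s$, we have $\om(s) + |P(s^2) - P(s'^2)| \le C\om(s')$. Hence $|P(t) - P(t')| \le C\sum_{l=j}^k \om_l$ whenever $t \in J_j$, $t' \in J_k$, and $j \le k$. Inserting this into \eqref{annuli} and into $|P(t) - S(t)| \le \fint_0^t |P(t) - P(s)|\,ds$, we get
\[
\int_{J_j} \big(\eps_1 + |P - S|\big)\frac{dt}{t} \le C\sum_{k \in \mathbb{Z}} 4^{-|k-j|}\om_k .
\]
Multiplying by $4^{-\al|j|}$ and summing in $j$ gives $\norm{\eps_1 + |P-S|}_w \le C\sum_k 4^{-\al|k|}\om_k \le C\,\widehat\om(1)$. The first bound now follows from Lemma \ref{L:weighted}.

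For constant $P$, set $\varsigma_j = \sum_{k \ge j} 4^{j-k}\si(2^k)$. For a.e.\ $t \in J_j$, we have $\si^* \le C\varsigma_j$ and $\eps_2 \le C\varsigma_j^2$. By Cauchy-Schwarz and Lemma \ref{L:weighted},
\[
\int_{1/4}^1 \big(\si^* + \cI^{1/2}\big)\frac{dt}{t} \le C\Big(\sum_j 4^{-\al|j|}\varsigma_j^2\Big)^{1/2} \le C\sum_j 2^{-\al|j|}\varsigma_j \le C\sum_k 2^{-\al|k|}\si(2^k) \le C\,\widehat\si(1). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:test}]
Let a subscript $h$ denote mollification in time with a smooth non-negative kernel. For each time in $[s,t]$ and small $h$,
\[
\del_t u_h + \di(A\gr u)_h \ge -F_h \qquad \text{and} \qquad \del_t G_h = \di(A'\gr G)_h
\]
hold weakly in $\Omega$. Test the first relation with $\zeta\te'(u_h)G_h \ge 0$ and the second with $\zeta\te(u_h)$. The terms with time derivatives add up to $\frac{d}{dt}\int \zeta\te(u_h)G_h \, dx$. Now integrate over $(s,t)$ and let $h \to 0$. The functions $u_h$ and $G_h$ converge locally uniformly, and all of the other mollified quantities converge in $L^2_{loc}$, so the stated inequality follows.
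\end{proof}

\end{document}
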